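\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alg}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Resolutions of general fat points]{The minimal resolutions of general fat points in projective spaces of large dimension}
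\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fat points, resolutions, minimal resolution conjecture, interpolation}
\subjclass{13D02, 13D40, 14N05}

\begin{abstract}
Let $Z\subseteq\pr^n$ be a general set of fat points of multiplicities at most $m$, and let $d$ be the expected initial degree of $I_Z$. We show that the first $p$ steps of the minimal free resolution of $I_Z$ have no ghost terms if $d\geq 2m+p$ and $n$ is large in terms of $m$ and $p$ alone. In each fixed large degree $d$, this determines the entire resolution for almost half of the possible values of $\deg Z$. We then extend a theorem of Hochster and Laksov on general forms to higher syzygies.
\end{abstract}
\maketitle

\section*{Introduction}

The graded Betti numbers of a set of fat points $Z=m_1x_1+\cdots+m_sx_s$ refine its Hilbert function, and they are much harder to find. Complete answers have mostly required a support that is small \cite{FL,Va} or special. For instance, Guardo and Van Tuyl \cite{GVT} read off the resolution of double points in $\pr^1\times\pr^1$ with arithmetically Cohen-Macaulay support from a partition.

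When the support is general, one expects a formula that involves only the multiplicities. More precisely, one expects no \emph{ghost terms}: the same shift should not occur in two consecutive modules of the resolution. For reduced points in $\pr^n$ this is Lorenzini's Minimal Resolution Conjecture \cite{Lo}. Hirschowitz and Simpson \cite{HS} proved it when $s$ is very large compared with $n$, Maingi \cite{Ma} treated the generators, and there are counterexamples among points that lie on quadrics \cite{EPSW}. For fat points the known results concern the plane; see \cite{Id,GI,BI} for double and triple points. In higher dimension, Alexander and Hirschowitz found the Hilbert function of double points \cite{AH1}, and that of fat points in all degrees beyond a bound that depends on $n$ \cite{AH2}. We know of no corresponding result on the Betti numbers of many general fat points in $\pr^n$ with $n\geq3$, even for double points.

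We prove such a result for all multiplicities and all homological degrees, with a bound on the degree that does not depend on $n$. Put $\delta=\deg Z=\sum\binom{n+m_i-1}{n}$, let $d$ be the least integer with $\binom{n+d}{n}>\delta$, and set
\[
\chi_i=\binom{n}{i}\left(\frac{d}{d+i}\binom{n+d}{n}-\delta\right).
\]

\begin{maintheorem}
For all $m,p\geq1$ there is an integer $n_0$ with the following property. Let $n\geq n_0$, and let $Z\subseteq\pr^n$ be a general set of fat points of multiplicities at most $m$ with $d\geq 2m+p$. Then $\beta_{i,j}(I_Z)=0$ unless $j-i\in\{d,d+1\}$, and for $0\leq i\leq p$ we have
\[
\beta_{i,d+i}(I_Z)=\max\{\chi_i,0\}\quad\text{and}\quad \beta_{i-1,d+i}(I_Z)=\max\{-\chi_i,0\}.
\]
If $\delta\geq\frac{d}{d+p}\binom{n+d}{n}$, then these formulas hold for all $0\leq i\leq n$, and so give the entire resolution.
\end{maintheorem}

The multiplicities may be mixed, and no value of $\delta$ in the stated range is excluded. The number of points may be polynomial in $n$. The proof runs as follows.
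\begin{enumerate}
\item[$\bullet$] As in \cite{HS}, the problem is to show that $Z$ imposes conditions of maximal rank on the sections of $\Omega^i(d+i)$ (Lemma \ref{betti}).
\item[$\bullet$] A stationarity argument shows that maximal rank can fail only when the number of conditions lies in a certain \emph{window} around the number of sections (Lemma \ref{first}).
\item[$\bullet$] An \emph{absorber} is a family of limits of a few fat points, all sharing a subspace of conditions of small codimension $c$. We show that absorbers shrink the window to a length proportional to $c-1$ (Proposition \ref{shrink}). A sequence of absorbers that descends to $c=1$ therefore closes it (Theorem \ref{close}).
\item[$\bullet$] We build absorbers with $c$ of every order $n^j$ from fat points on elliptic normal curves and on monomial curves (Section \ref{curves}).
\end{enumerate}

The stationarity argument is due to \AA dlandsvik \cite{Ad} and Nenashev \cite{Ne}, and in its equivariant form to Taveira Blomenhofer and Casarotti \cite{BC}. Lemma \ref{first} is their result for mixed families. Its use modulo a common subspace, to remove the window, appears to be new. Boij, Dannetun and Lundqvist \cite{BDL} obtain exact Hilbert functions of generic forms in many variables by a different method. Limits of fat points are a basic tool in \cite{AH2}, and the word ``absorber'' is borrowed from combinatorics \cite{RRS}.

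We end with the limits of the result. The maximal rank statement behind it is false for $d=2m-1$ (Remark \ref{sharp}), and we do not settle the degrees $2m\leq d<2m+p$. In particular, we do not determine the middle of the resolution for every $\delta$. We give explicit constants only for reduced points (Theorem \ref{reduced}).

\section{Preliminaries}

The field $k$ is algebraically closed of characteristic zero. Let $\pr^n=\pr(V)$ be the space of lines in a vector space $V$ of dimension $n+1$, and let $S=\operatorname{Sym}V^*$. The fat point $\mu x$ is defined by the $\mu$th power of the ideal of $x$.

\subsection{Twisted forms}
Put $M=\Omega_{\pr^n}(1)\subseteq V^*\otimes\OO$ and
\[
E_{p,d}=\textstyle\bigwedge^pM\otimes\OO(d)=\Omega^p(d+p).
\]
A section of $E_{p,d}$ is a $p$-form with coefficients in $S_d$ that is killed by the Euler vector field. For $d\geq1$, Bott's theorem \cite{Bo} says that $H^1(E_{p,d})=0$ and that $H^0(E_{p,d})$ is an irreducible $\GL(V)$-module of dimension
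\begin{equation}\label{dim}
N=\binom{d+p-1}{p}\binom{n+d}{d+p}=\binom{n}{p}\frac{d}{d+p}\binom{n+d}{n}.
\end{equation}

Write $E=E_{p,d}$ and $P=H^0(E)^*$. The bundle $E_{p,1}$ is globally generated, so $H^0(E)\to H^0(E|_{\mu x})$ is onto when $d\geq\mu$. Dually, we get a subspace
\[
T_\mu(x)\subseteq P\quad\text{of dimension}\quad r_\mu=\binom{n}{p}\binom{n+\mu-1}{n}.
\]
The rank of the evaluation map $H^0(E)\to H^0(E|_Z)$ is $\dim\sum T_{m_i}(x_i)$. The dimension of its cokernel is the {\bf corank} of $Z$.

\begin{lemma}\label{betti}
Suppose that $(I_Z)_{d-1}=0$ and $H^1(\II_Z(d))=0$. Then $\beta_{i,j}(I_Z)=0$ unless $j-i\in\{d,d+1\}$. Moreover, $\beta_{i,d+i}(I_Z)$ and $\beta_{i-1,d+i}(I_Z)$ are the dimensions of the kernel and the cokernel of $H^0(E_{i,d})\to H^0(E_{i,d}|_Z)$.
\end{lemma}

\begin{proof}
The ideal $I_Z$ is $(d+1)$-regular, which gives the first claim. The second is clear for $i=0$. For $i\geq1$, tensor the sequence
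\[
0\to E_{i,d}\to\textstyle\bigwedge^iV^*\otimes\OO(d)\to E_{i-1,d+1}\to0
\]
with $\II_Z$ and take cohomology. We find that the Koszul complex of $I_Z$ in degree $d+i$ has homology $H^0(\II_Z\otimes E_{i,d})$ in position $i$ and $H^1(\II_Z\otimes E_{i,d})$ in position $i-1$. These are the kernel and the cokernel.
\end{proof}

\subsection{Restriction to curves}

\begin{lemma}\label{restrict}
Let $n\geq3$, and let $C\subseteq\pr^n$ be a smooth curve such that $\II_C$ is $3$-regular. Then $H^1(E_{p,t}|_C)=0$ for $t\geq2$. The map $H^0(E_{p,t})\to H^0(E_{p,t}|_C)$ is onto for $t\geq3$, and also for $t=2$ if $p=0$.
\end{lemma}

\begin{proof}
For $t\geq2$ the bundle $E_{p,t}|_C$ is a quotient of copies of $\OO_C(1)$, and $H^1(\OO_C(1))=H^2(\II_C(1))=0$. The Koszul complex gives a left resolution of $E_{p,t}$ whose $i$th term is a sum of copies of $\OO(t-1-i)$. For $t\geq3$ we have $H^{1+i}(\II_C(t-1-i))=0$ for all $i\geq0$, so $H^1(\II_C\otimes E_{p,t})=0$. The last case is $H^1(\II_C(2))=0$.
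\end{proof}

\section{Absorbers}

In this section $G$ is any connected algebraic group and $P$ is any irreducible $G$-module of dimension $N$.

\begin{definition}
A {\bf type} is an equivariant morphism from an irreducible $G$-variety to a Grassmannian of subspaces of $P$. A {\bf collection} $\CC$ is a finite list of types, with repetitions allowed. Choose a general member for each entry of the list. Let $\Sigma(\CC)$ be the sum of these subspaces, and let $\vol\CC$ be the sum of their dimensions. A {\bf relation} is a choice of one vector from each member, with sum zero.

We call $\CC$ {\bf free} if it has no nonzero relation, and {\bf full} if $\Sigma(\CC)=P$. We say that $\CC$ has {\bf window} $w$ if both of the following hold:
\[
\vol\CC\leq N-w\ \Longrightarrow\ \CC\text{ is free},\qquad
\vol\CC\geq N+w\ \Longrightarrow\ \CC\text{ is full}.
\]
\end{definition}

Thus window $0$ means maximal rank. For $t\geq0$, let $\CC^{t}$ be obtained by adding $t$ copies of each type that occurs in $\CC$. Let $\CC^{-t}$ be obtained by deleting $t$ copies of each type, or all copies if there are fewer than $t$.

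\begin{lemma}\label{stationary}
Let $B\subseteq T\subseteq P$ be fixed subspaces with $\dim T/B=c$. Suppose that $T\cap(B+\Sigma(\CC))\neq B$. Then for some $0\leq t\leq c-1$, the subspace $U=T\cap(B+\Sigma(\CC^t))$ does not depend on the choice of general members.
\end{lemma}

\begin{proof}
Let $U_t=T\cap(B+\Sigma(\CC^t))$ and $u_t=\dim U_t/B$. Then $1\leq u_0\leq u_1\leq\cdots\leq c$. If $u_{c-1}=c$, then $U_{c-1}=T$ and we are done. Otherwise $u_t=u_{t+1}$ for some $t\leq c-2$, and so $U_t=U_{t+1}$.

Exchange any one member of $\CC^t$ for the additional member of the same type in $\CC^{t+1}$. The new $U_t$ also lies in $U_{t+1}$ and has the same dimension, so it equals the old one. Hence $U_t$, viewed as a rational function of the members, is independent of each of its arguments. It is therefore constant.
\end{proof}

\begin{lemma}\label{count}
Let $\CC$ involve at most $q$ types, each of dimension at most $\rho$. Suppose that for both $\DD=\CC$ and $\DD=\CC^{-t}$, either $\DD$ is free or $\DD^t$ is full. Then $\CC$ has window $q\rho t$.
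\end{lemma}

\begin{proof}
If $\CC$ is not free, then $N=\dim\Sigma(\CC^t)<\vol\CC+q\rho t$. This gives the first implication. If $\vol\CC\geq N+q\rho t$, then $\DD=\CC^{-t}$ has volume at least $N$. If $\DD$ is free, then it is full. If it is not, then $\DD^t$ is full. Both $\DD$ and $\DD^t$ are sublists of $\CC$.
\end{proof}

\begin{lemma}[cf.\ \cite{BC}]\label{first}
A collection with at most $q$ types, each of dimension at most $\rho$, has window $q\rho^2$.
\end{lemma}

\begin{proof}
If a collection $\DD$ of this kind is not free, then some member $T$ meets the sum of the others. Apply Lemma \ref{stationary} with $B=0$. It gives a fixed subspace $U\neq0$ that lies in $\Sigma(\DD^{\rho-1})$ for every general choice of members. Types are equivariant, so each translate $gU$ has the same property. Finitely many translates span $P$, and hence $\DD^{\rho-1}$ is full. Now use Lemma \ref{count}.
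\end{proof}

\begin{definition}
Let $\TT$ be a type and let $c\geq1$. An {\bf absorber} for $\TT$ of {\bf size} $c$ on $K$ {\bf points} is a subspace $B\subseteq P$, together with an irreducible algebraic family of subspaces $(T_\theta)_{\theta\in\Theta}$, such that
\begin{enumerate}
\item[$(a)$] each $T_\theta$ is a limit of direct sums of $K$ members of $\TT$;
\item[$(b)$] each $T_\theta$ contains $B$, and $\dim T_\theta/B=c$;
\item[$(c)$] $\dim(T_\theta\cap T_{\theta'})/B\leq c/3$ for general $\theta,\theta'$.
\end{enumerate}
\end{definition}

By semicontinuity, it suffices to check $(c)$ for a single pair. The next result is the key step of the paper.

\begin{proposition}\label{shrink}
Let $\TT$ have an absorber of size $c$ on $K$ points, and let $\rho\geq2K\dim\TT$. Consider only types of dimension at most $\rho$. Suppose that every collection with at most $q+1$ types and at least $\sigma$ copies of $\TT$ has window $w$. Let $\kappa>c$ be an integer with $\kappa c\geq6w$. Then every collection with at most $q$ types and at least $\sigma+3\kappa K$ copies of $\TT$ has window $(q+1)\rho(c-1)$.
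\end{proposition}

\begin{proof}
Let $\AAA$ be the type $(g,\theta)\mapsto gT_\theta$. In the given collection, replace $(\kappa+c-1)K$ copies of $\TT$ by $\kappa+c-1$ copies of $\AAA$. This keeps the volume, and by $(a)$ it does not increase the dimension of the sum. So it is enough to treat the new collection, which still has at least $\sigma+c-1$ copies of $\TT$. By Lemma \ref{count} with $t=c-1$, it suffices to prove the following.

\smallskip
\noindent{\it Claim.} Let $\DD$ have at most $q+1$ types, at least $\sigma$ copies of $\TT$, and at least $\kappa$ copies of $\AAA$. If $\DD$ is not free, then $\DD^{c-1}$ is full.

\smallskip
Below we replace $\AAA$ by other types of dimension at most $\rho$. The resulting collections all have window $w$ by hypothesis. So does $\DD$, and thus we may assume that
\[
N-w<\vol\DD<N+w.
\]

First replace $\AAA$ by the type $g\mapsto gB$. The volume drops by at least $6w$, so the result is free. Therefore some relation of $\DD$ has a component in a member $gT_\theta$ that lies outside $gB$. Let $\DD'$ be $\DD$ with this entry deleted. It involves the same types as $\DD$, because $\kappa\geq2$. Translating by $g^{-1}$, we get $T_\theta\cap(B+\Sigma(\DD'))\neq B$ for general $\theta$.

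By Lemma \ref{stationary}, there is a $t\leq c-1$ such that
\[
U_\theta=T_\theta\cap\bigl(B+\Sigma((\DD')^t)\bigr)
\]
depends only on $\theta$. After shrinking $\Theta$, the numbers $t$ and $u=\dim U_\theta/B$ are constant and $\theta\mapsto U_\theta$ is a morphism.

Let $g_iT_{\theta_i}$ be the members of type $\AAA$ in $\DD^t$. Let $\Sigma_i$ be the sum of all members of $\DD^t$ other than $g_iT_{\theta_i}$. Then $g_i^{-1}\Sigma_i$ is a general sum for $(\DD')^t$, and it does not depend on $\theta_i$. So for every $i$, and for general $\theta_i'$,
\begin{equation}\label{key}
g_iT_{\theta_i}\cap(g_iB+\Sigma_i)=g_iU_{\theta_i}
\quad\text{and}\quad
g_iU_{\theta_i'}\subseteq g_iB+\Sigma_i .
\end{equation}

\noindent{\it Case:} $u<2c/3$. By the first part of (\ref{key}), every relation of $\DD$ has its $i$th component in $g_iU_{\theta_i}$. So $\DD$ is still not free after we replace $\AAA$ by the type $(g,\theta)\mapsto gU_\theta$. But this lowers the volume by at least $\kappa c/3\geq2w$, to less than $N-w$. This is a contradiction.

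\noindent{\it Case:} $u\geq2c/3$. In $\DD^t$, replace $\AAA$ by the type $(g,\theta,\theta')\mapsto g(T_\theta+U_{\theta'})$, defined for general $(\theta,\theta')$. By $(c)$, each such member gains at least $u-c/3\geq c/3$ dimensions. The volume now exceeds $N+w$, so the new collection is full. By the second part of (\ref{key}), its sum is still $\Sigma(\DD^t)$. Hence $\DD^t$ is full, and so is $\DD^{c-1}$.
\end{proof}

\begin{theorem}\label{close}
Let $\TT$ have dimension at most $r$, and let it have absorbers of sizes $c_1,\ldots,c_J$, each on at most $K$ points, with $c_J=1$. Put $c_0=2Kr$, and let $\lambda$ be an integer with $c_{i-1}\leq\lambda c_i$ for $1\leq i\leq J$. Then a collection with at most $q$ types, each of dimension at most $r$, has maximal rank provided that it contains at least
\[
36\,J(q+J)\,\lambda K^2r
\]
copies of $\TT$.
\end{theorem}

\begin{proof}
Put $\rho=2Kr$, $Q=q+J$ and $\kappa=6Q\rho\lambda$. Consider collections with at most $Q-i$ types, of dimension at most $\rho$, and at least $3i\kappa K$ copies of $\TT$. For $i=0$ they have window $Q\rho c_0$ by Lemma \ref{first}. We have $\kappa>c_i$ and $\kappa c_i\geq6Q\rho c_{i-1}$. So Proposition \ref{shrink} shows inductively that for $i\geq1$ they have window $Q\rho(c_i-1)$. Take $i=J$.
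\end{proof}

\section{Fat points on curves}\label{curves}

We return to $G=\GL(V)$ and $P=H^0(E)^*$, and write $\TT_\mu$ for the type $x\mapsto T_\mu(x)$. We first turn a dependent set of fat points into an absorber. We then construct such sets with prescribed corank.

\begin{convention}\label{conv}
In this section $\mu\geq1$, $p\geq0$ and $d\geq2\mu+p$. The scheme $\Gamma=\mu x_1+\cdots+\mu x_K$ is supported at distinct points of $\pr(L)$, where $L\subseteq V$ is a subspace of dimension $\ell$.
\end{convention}

\begin{lemma}\label{build}
Let $\Gamma$ have corank $c\geq1$, and suppose that deleting $x_1,\ldots,x_h$ leaves a scheme of corank zero. If $\dim V/L\geq h(3\mu+3p+1)$, then $\TT_\mu$ has an absorber of size $c$ on $K$ points.
\end{lemma}

One can always take $h=K$. If $c=1$, one can take $h=1$, by deleting a point that occurs in the unique relation.

\begin{proof}
Write $V=L\oplus Y\oplus W$, where $Y$ has a basis $y_1,\ldots,y_h$ with dual coordinates $z_1,\ldots,z_h$. Represent the $x_i$ by vectors. Put $x_i'=x_i+y_i$ for $i\leq h$, and $x_i'=x_i$ otherwise. For $i\leq h$, the sections in $z_i^\mu H^0(E(-\mu))$ vanish on $\mu x_j'$ for all $j\neq i$. They map onto $H^0(E|_{\mu x_i'})$, since $d-\mu\geq\mu$. It follows that the sum $\Sigma=\sum T_\mu(x_i')$ is direct.

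Let $\phi_\tau\in\GL(V)$ multiply $Y$ by $\tau$ and fix $L\oplus W$. Put
\[
T=\lim_{\tau\to0}\phi_\tau\Sigma\quad\text{and}\quad B=\sum T_\mu(x_i).
\]
Then $B\subseteq T$ and $\dim T/B=c$. The group $\GL(Y\oplus W)$ preserves $B$. Hence the subspaces $gT$ with $g\in\GL(Y\oplus W)$ satisfy $(a)$ and $(b)$.

It remains to check $(c)$. The space $P$ is graded by degree in $Y$, and $T$ is spanned by the lowest degree terms of the elements of $\Sigma$. The degree zero term of $v\in T_\mu(x_i')$ is $\lim\phi_\tau v$, which lies in $T_\mu(x_i)$. So $T/B$ lies in positive $Y$-degree.

Next, $T/B$ is a $\GL(W)$-module. A section of $E$ of degree at least $\mu+p$ in $W$ has coefficients of degree at least $\mu$ in $W$, so it vanishes on every $\mu x_i'$. Thus all weights of $T/B$ have degree less than $\mu+p$ in $W$. Fix a basis of $W$. The multiset of weights is symmetric, so a given basis vector occurs in at most $c(\mu+p)/\dim W$ of them. Let $Y'$ be spanned by $h$ of the basis vectors. The part of $T/B$ of positive $Y'$-degree then has dimension at most
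\[
hc(\mu+p)/\dim W\leq c/3 .
\]
If $g$ exchanges $Y$ and $Y'$, then $gT/B$ lies in positive $Y'$-degree. Hence $\dim(T\cap gT)/B\leq c/3$.
\end{proof}

\begin{lemma}\label{bound}
Let $C\subseteq\pr(L)$ be a smooth curve with $\II_C$ $3$-regular and with hyperplane class $H$. Suppose that the $x_i$ lie on $C$, and that $C$ is cut out in $\pr(L)$ by quadrics near each $x_i$. Put $D=x_1+\cdots+x_K$ and
\[
F_{a,b}=\textstyle\bigwedge^pM|_C\otimes\OO_C\bigl((d-a-2b)H-(\mu-a-b)D\bigr).
\]
Then the corank $c$ of $\Gamma$ satisfies
\[
h^1(F_{0,0})\leq c\leq\sum_{a+b<\mu}\binom{n-\ell+a}{a}\binom{\ell-3+b}{b}\,h^1(F_{a,b}).
\]
\end{lemma}

\begin{proof}
The scheme $\Gamma$ contains the divisor $\mu D$ of $C$. As $H^1(E|_C)=0$, the cokernel of $H^0(E|_C)\to H^0(E|_{\mu D})$ is $H^1(F_{0,0})$. This gives the lower bound.

The $n+1-\ell$ linear equations of $L$, together with $\ell-2$ general quadrics through $C$, form a system of local equations of $C$ at every $x_i$. Filter $E|_\Gamma$ by the powers of $\II_C$. The associated graded is a direct sum indexed by the monomials $f$ in these equations, of degree $a$ in the linear forms and $b$ in the quadrics, with $a+b<\mu$. The summand for $f$ is $E(-a-2b)|_{(\mu-a-b)D}$.

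The sections in $f\cdot H^0(E(-a-2b))$ map to this summand. Since $d-a-2b\geq p+2$, Lemma \ref{restrict} shows that the cokernel is $H^1(F_{a,b})$. The corank is at most the sum of the dimensions of these cokernels.
\end{proof}

We write $f\asymp g$ if $f/g$ lies between two positive constants for large $n$.

\begin{proposition}\label{scales}
Fix $\mu$, $p$ and $0\leq j\leq\mu+p-1$. There is a constant $\ell_0$, depending only on $\mu$ and $p$, with the following property. For each $d\geq2\mu+p$ and each $n\geq\ell_0$, there is a scheme $\Gamma$ with $\ell\leq\ell_0$ and $K\leq\ell_0d$ whose corank $c$ satisfies:
\begin{enumerate}
\item[$(i)$] $c=1$ if $j=0$;
\item[$(ii)$] $c\asymp n^j$ when $d$ is fixed.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Case:} $j<p$. Put $h=p-j$. Choose $g\geq h(p+1)$ with $g\equiv2\pmod\mu$, and choose a multiple $e$ of $\mu$ with $e\geq3g+\mu p$. Take a set of integers $A\subseteq[0,e]$ that contains $[0,g]$ and $[e-g,e]$, and whose gaps between consecutive elements are as follows. There are $h$ \emph{long} gaps, each at least $p+1$ and with sum $g$, and all other gaps equal $1$. Let $C$ be the curve parametrized by $X_\alpha=t^\alpha$ for $\alpha\in A$. These choices do not involve $d$ or $n$.

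The curve $C$ is smooth and rational of degree $e$, because $0,1,e-1,e\in A$. Every gap is at most $g$, so $A+A=[0,2e]$. Hence $H^1(\II_C(2))=0$, and $\II_C$ is $3$-regular. For $\alpha\in A$ with $\alpha\geq2$, let $\alpha'$ be its predecessor in $A$. The quadrics $X_0X_\alpha-X_{\alpha'}X_{\alpha-\alpha'}$ cut out $C$ where $X_0\neq0$. Choose
\[
K=(de-g+2)/\mu
\]
points of $C$ in this open set. Since $d\geq2\mu+1$, we have $K-2e\geq p$.

The syzygies between consecutive monomials give $M|_C=\bigoplus_{i=1}^n\OO_{\pr^1}(-\gamma_i)$, where the $\gamma_i$ are the gaps followed by zeros. Therefore
\[
F_{0,0}=\bigoplus_{|I|=p}\OO_{\pr^1}(g-2-\gamma_I),\qquad\text{where }\gamma_I=\sum_{i\in I}\gamma_i .
\]
If $I$ misses a long gap, then $\gamma_I\leq g-1$ and the summand has no $H^1$. Each of the other $\binom{n-h}{j}$ sets has $g\leq\gamma_I\leq g+j$, and so contributes between $1$ and $j+1$ to $h^1(F_{0,0})$.

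For $(a,b)\neq(0,0)$, the bundle $F_{a,b}$ is a twist of $F_{0,0}$ by degree $a(K-e)+b(K-2e)\geq p$. Its summands thus have degree at least $p-j-2\geq-1$. By Lemma \ref{bound},
\[
\binom{n-h}{j}\leq c\leq(j+1)\binom{n-h}{j}.
\]

\noindent{\it Case:} $j\geq p$. Put $u=j-p$ and $\nu=\mu-u\geq1$. Let $C$ be an elliptic normal curve of degree $e=4\nu$. It is $3$-regular and is cut out by quadrics. Choose a reduced divisor $D$ of degree $K=4(d-u)$ with $\nu D\sim(d-u)H$. If $j=0$ and $d=2\mu$, we require moreover that $2H-D$ have order exactly $\mu$.

Now $K-2e=4(d-2\mu+u)\geq4p$, and the line bundle in the definition of $F_{a,b}$ has degree
\[
(a-u)(K-e)+b(K-2e).
\]
Suppose that $a>u$. If $p=0$, this degree is positive. If $p\geq1$, it exceeds $e$, and $\bigwedge^pM(1)$ is globally generated. In both cases $h^1(F_{a,b})=0$. For $a\leq u$ we have $h^1(F_{a,b})=O(n^p)$, because $M|_C$ is the sum of a fixed bundle and a trivial bundle. So $c=O(n^{u+p})$ by Lemma \ref{bound}.

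If $j=0$, then $p=u=0$ and $F_{0,0}=\OO_C$. For $0<b<\mu$, the line bundle $F_{0,b}$ has positive degree when $d>2\mu$. When $d=2\mu$ it is the nontrivial bundle $\OO_C((\mu-b)(2H-D))$ of degree zero. Thus $c=1$.

It remains to bound $c$ from below. We have $h^1(\OO_C((d-u)H-\nu D))=1$. So there is a nonzero functional $\varphi$ on $H^0(\OO_{\nu D}(d-u))$ that kills $H^0(\OO_C(d-u))$. Write $V=L\oplus V'$, and let $z_1,\ldots,z_{n'}$ be coordinates on $V'$.

Fix a monomial $z^\alpha$ of degree $u$ and a $p$-subset $I\subseteq\{1,\ldots,n'\}$. Given a section of $E|_\Gamma$, take its coefficient of $z^\alp\,dz_I$, restrict to $\nu D$, and apply $\varphi$. These functionals kill $H^0(E)$. They are linearly independent, because $E\to\bigwedge^pV'^*\otimes\OO(d)$ is onto near $\pr(L)$. Hence
\[
c\geq\binom{n'}{p}\binom{n'+u-1}{u}\asymp n^j .\qedhere
\]
\end{proof}

\begin{example}
The generators of ideals of double points correspond to $\mu=2$ and $p=1$. For $j=0$ we may take $A=\{0,1,2,3,5,6,7,8\}$, so that $C$ is a rational octic in $\pr^7$. Then $K=4d$ and
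\[
F_{0,0}=M|_C=\OO_{\pr^1}(-2)\oplus\OO_{\pr^1}(-1)^6\oplus\OO_{\pr^1}^{\,n-7}.
\]
For $d\geq5$, the conditions that $4d$ general double points of $C$ impose on $\Omega(d+1)$ satisfy exactly one relation.
\end{example}

\section{The maximal rank theorem}

We now combine the two previous sections.

\begin{theorem}\label{maxrank}
For all $m\geq1$ and $p\geq0$ there is an integer $n_0$ with the following property. If $n\geq n_0$ and $d\geq2m+p$, and if $Z\subseteq\pr^n$ is a general set of fat points of multiplicities at most $m$, then
\[
H^0(\Omega^p(d+p))\longrightarrow H^0(\Omega^p(d+p)|_Z)
\]
has maximal rank.
\end{theorem}

\begin{proof}
The scheme $Z$ gives a collection with at most $m$ types, each of dimension at most $r=r_m\asymp n^{m+p-1}$. In both cases below we will have $N\geq2mr^2$ for large $n$. By Lemma \ref{first}, we may then assume that the volume exceeds $N/2$. So for some $\mu\leq m$, the collection has at least $N/(2mr_\mu)$ copies of $\TT_\mu$. Put $d_1=3(m+p)$.

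\smallskip
\noindent{\it Case:} $d<d_1$. There are finitely many such degrees, so we may fix $d$. Then $N\asymp n^{d+p}$, which dominates $r^2$. For large $n$, Proposition \ref{scales} and Lemma \ref{build} give absorbers for $\TT_\mu$, on a bounded number of points, of sizes
\[
c_1\asymp n^{\mu+p-1},\quad c_2\asymp n^{\mu+p-2},\quad\ldots,\quad c_{\mu+p}=1 .
\]
Theorem \ref{close} applies with $\lambda=O(n^{m-\mu+1})$, and it requires $O(n^{2m+p-\mu})$ copies of $\TT_\mu$. We have at least $N/(2mr_\mu)\asymp n^{d+1-\mu}$ copies. Since $d\geq2m+p$, this is enough for large $n$.

\smallskip
\noindent{\it Case:} $d\geq d_1$. Here we use only Proposition \ref{scales}$(i)$, and Lemma \ref{build} with $h=1$. Once $n$ exceeds a bound that does not depend on $d$, they give an absorber of size $1$ on $K\leq\ell_0d$ points. Theorem \ref{close} with $J=1$ and $\lambda=2Kr$ requires $72(m+1)K^3r^2$ copies of $\TT_\mu$. So it suffices to show that $N/(d^3r^3)\to\infty$ as $n\to\infty$, uniformly in $d\geq d_1$.

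By (\ref{dim}) we have $N\geq f(d):=\binom{n+d}{d+p}$. For $n\geq p+14$,
\[
\frac{f(d+1)}{f(d)}=1+\frac{n-p}{d+p+1}\geq1+\frac7d\geq\Bigl(1+\frac1d\Bigr)^3 .
\]
Hence $N/d^3\geq f(d_1)/d_1^3\asymp n^{d_1+p}$, whereas $r^3\asymp n^{d_1-3}$.
\end{proof}

\begin{remark}\label{sharp}
For $p\geq1$, Theorem \ref{maxrank} fails when $d=2m-1$. The restriction of $E_{p,d}$ to a line has a summand $\OO_{\pr^1}(d-1)$, which has only $2m-1$ sections. So two points of multiplicity $m$ already impose dependent conditions. For $p=1$, the only degree left open is $d=2m$.
\end{remark}

For reduced points the absorbers are simpler, and the bound is explicit and uniform in $p$.

\begin{theorem}\label{reduced}
Let $n,d\geq3$ and $1\leq p\leq n$. If $s\geq132\,n^5d^3\binom np$, then $s$ general reduced points impose conditions of maximal rank on $H^0(\Omega^p(d+p))$.
\end{theorem}

\begin{proof}
For $p\leq e\leq n$, let $C$ be a rational normal curve of degree $e$, so that $M|_C=\OO_{\pr^1}(-1)^e\oplus\OO_{\pr^1}^{\,n-e}$. Let $D$ consist of $ed-p+2$ distinct points $x_i$ of $C$. Then $E|_C(-D)$ has $c=\binom ep$ summands $\OO_{\pr^1}(-2)$, and its other summands have larger degree.

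By Lemma \ref{restrict} and Serre duality, the relations among the $T_1(x_i)$ are given by the residues of the sections of $\omega_C\otimes E^*|_C(D)$. These sections form a space of dimension $c$, and the nonzero ones vanish nowhere. So their components at $x_1$ form a subspace $R\subseteq T_1(x_1)$ of dimension $c$. Put $B=\sum T_1(x_i)$.

Move $x_1$ in a direction $v$ and differentiate the relations. We obtain the functionals $\sigma\mapsto\psi(\partial_v\sigma(x_1))$, for $\psi\in R$, on the sections $\sigma$ that vanish on $D$. They span a subspace $T_v/B$ of $P/B$.

Evaluate these functionals on products $f\sigma'$, where $f$ is a quadric through $C$ and $\sigma'\in H^0(E(-2))$. Such quadrics span the conormal space of $C$ at $x_1$, and $E(-2)$ is globally generated. Hence $\dim T_v/B=c$ and $T_v\cap T_{v'}=B$ whenever $v$ and $v'$ are independent normal directions. The $T_v$ therefore form an absorber of size $\binom ep$.

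Apply Theorem \ref{close} to the absorbers for $e=n,n-1,\ldots,p$, with $q=1$, $K=nd+1$ and $\lambda=2K$. The number of points required is at most
\[
72\,n(n+1)(nd+1)^3\binom np\leq132\,n^5d^3\binom np .\qedhere
\]
\end{proof}

\section{The resolution of $I_Z$}

\begin{proof}[Proof of the Main Theorem]
Take $n$ large enough for Theorem \ref{maxrank} to hold for the pairs $(m,0),\ldots,(m,p)$. Since $d-1\geq2m$, the case $(m,0)$ gives $(I_Z)_{d-1}=0$ and $H^1(\II_Z(d))=0$. So Lemma \ref{betti} applies. By (\ref{dim}), $\chi_i=h^0(E_{i,d})-h^0(E_{i,d}|_Z)$. The formulas for $i\leq p$ now follow from Theorem \ref{maxrank}.

If $\delta\geq\frac{d}{d+p}\binom{n+d}{n}$, then $\chi_p\leq0$, and so $\beta_{p,d+p}(I_Z)=0$. The ideal has no forms of degree less than $d$, so minimality of the resolution gives $\beta_{i,d+i}(I_Z)=0$ for all $i\geq p$. For these $i$ the evaluation map of Lemma \ref{betti} is injective, and its cokernel has dimension $-\chi_i$.
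\end{proof}

We record the outcome as a procedure.

\begin{alg}[Computing the Betti numbers]\

\noindent{\bf Input:} Multiplicities $m_1,\ldots,m_s\leq m$, an integer $p\geq1$, and $n\geq n_0(m,p)$.

\noindent{\bf Output:} The modules $\mathbb F_0,\ldots,\mathbb F_{p-1}$ in the minimal resolution of $I_Z$.
\begin{enumerate}
\item[Step 1:] Compute $\delta$ and $d$, and check that $d\geq2m+p$.
\item[Step 2:] Compute $\chi_0,\ldots,\chi_p$.
\item[Step 3:] For $0\leq i<p$, return
\[
\mathbb F_i=S(-d-i)^{\max\{\chi_i,0\}}\oplus S(-d-i-1)^{\max\{-\chi_{i+1},0\}}.
\]
If $\chi_p\leq0$, the same formula gives $\mathbb F_i$ for all $i<n$.
\end{enumerate}
\end{alg}

\begin{example}
Let $Z$ be a set of $s$ general double points with $n$ large, and suppose that $\binom{n+5}{5}\leq\delta<\binom{n+6}{6}$, where $\delta=s(n+1)$. Then $d=6$, and we may take $p=2$. The ideal $I_Z$ is generated by sextics if and only if $\delta\leq\frac67\binom{n+6}{6}$. It has a linear presentation if and only if $\delta\leq\frac34\binom{n+6}{6}$. For all $\delta\geq\frac34\binom{n+6}{6}$ we obtain every Betti number.
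\end{example}

\begin{remark}
Fix $d>2m$ and take $p=d-2m$. The values of $\delta$ that give initial degree $d$ form the interval $\bigl[\binom{n+d-1}{n},\binom{n+d}{n}\bigr)$. As $n\to\infty$, the proportion of them for which we obtain the entire resolution tends to $(d-2m)/(2d-2m)$.
\end{remark}

\section{An application: linear syzygies of general forms}

Hochster and Laksov \cite{HL} showed that general forms of the same degree have as few linear first syzygies as a dimension count allows. The Main Theorem gives the analogue for higher syzygies.

\begin{theorem}
Let $p\geq1$, $d\geq p+2$ and $n\geq n_0(1,p)$. Let $J$ be the ideal of $R=k[X_1,\ldots,X_n]$ generated by $t$ general forms of degree $d$, where $1\leq t\leq\dim R_d$. Then for $1\leq i\leq p$,
\[
\beta_{i,d+i}(J)=\binom ni\max\left\{0,\ t-\frac{i}{d+i}\binom{n+d}{n}\right\}.
\]
\end{theorem}

\begin{proof}
The number $\beta_{i,d+i}(J)$ is the dimension of the kernel of the Koszul map $\bigwedge^iR_1\otimes J_d\to\bigwedge^{i-1}R_1\otimes R_{d+1}$. The image lies in $H^0(\Omega^{i-1}_{\pr^{n-1}}(d+i))$, which has dimension $\binom ni\frac{i}{d+i}\binom{n+d}{n}$ by (\ref{dim}). So the right side is a lower bound, and by semicontinuity it suffices to attain it once.

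Take $\binom{n+d}{n}-t$ general reduced points of $\pr^n$, and reduce their ideal modulo a general linear form. The result is an ideal of $R$ with the same Betti numbers. It has initial degree $d$ and contains exactly $t$ independent forms of that degree. By the Main Theorem with $m=1$, these forms attain the bound.
\end{proof}

\end{document}
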